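\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for 1-D non-convex elastodynamics]{A short construction of weak solutions in one-dimensional non-convex elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{74B20, 74N15, 35M13}
\keywords{non-convex elastodynamics, hyperbolic-elliptic equations, phase transition, convex integration, almost orthogonal series}

\begin{abstract}
We give a short proof of the theorem of Kim and Koh that the equation of an elastic bar with non-monotone stress has infinitely many local Lipschitz solutions, with microstructure, whenever the initial strain meets the phase transition zone. The solutions are obtained from that of a monotone problem by adding the space derivative of a single series $\sum k_n^{-2}a_n(x,t)\cos k_nx$, whose convergence follows from almost orthogonality in $L^2$. No category theorem, rank-one approximation lemma or covering argument is used. As a byproduct, the velocity and the stress of these solutions are continuous.
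\end{abstract}
\maketitle

\section{Introduction}
The displacement $u=u(x,t)$ of an elastic bar with stress $\sigma=\sigma(s)$ obeys the quasilinear equation
\begin{equation}\label{main-P}
u_{tt}=\sigma(u_x)_x.
\end{equation}
For increasing $\sigma$ the equation is hyperbolic; see Dafermos and Hrusa \cite{DH} for local smooth solutions and DiPerna \cite{Di} for global weak ones. To describe a bar with two phases, Ericksen \cite{Er} took a stress with two increasing branches whose ranges overlap. The resulting equation of mixed type has been approached through moving phase boundaries by James \cite{Ja}, through viscous regularization by Andrews and Ball \cite{AB} and Pego \cite{Pe}, and through Young measures by Rieger \cite{Ri}.

This paper concerns the initial-boundary value problem
\begin{equation}\label{ib-P}
\begin{cases} u_{tt} =\sigma(u_x)_x& \mbox{in $\Omega_T=\Omega\times (0,T)$,} \\
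u(0,t)=u(1,t)=0 & \mbox{for $t\in(0,T)$,}\\
u =g,\ u_t=h & \mbox{on $\Omega_0=\Omega\times \{0\}$},
\end{cases}
\end{equation}
where $\Omega=(0,1)$ and $\sigma:I\to\R$ is such a stress. Here $I=(-1,\infty)$ for elastodynamics (\textbf{Case I}) and $I=\R$ for the hyperbolic-elliptic problem (\textbf{Case II}). A function $u\in W^{1,\infty}(\Omega_T)$ is a \emph{weak solution} to \eqref{ib-P} if $u_x\in I$ a.e., $u(0,\cdot)=u(1,\cdot)=0$, $u(\cdot,0)=g$, and
\begin{equation}\label{def:sol}
\int_{\Omega_T}(u_t\zeta_t-\sigma(u_x)\zeta_x)\,dxdt=-\int_0^1 h(x)\zeta(x,0)\,dx
\end{equation}
for all $\zeta\in C_c^\infty(\Omega\times[0,T))$. We call $(g,h)$ an \emph{admissible datum} if $g\in W^{2,\infty}(\Omega)$ and $h\in W^{1,\infty}(\Omega)$ vanish at $x=0,1$ and $g'(\bar\Omega)\subset I$.

Our aim is a short proof of the following result, due to Kim and Koh \cite[Theorem 1.1]{KK} for data in the smaller class $W_0^{3,2}(\Omega)\times W_0^{2,2}(\Omega)$. Hypothesis (H) and the phase transition zone $(s_1^*,s_2^*)$ are described in section \ref{sec:state}.

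\begin{thm}\label{thm:main-pre}
Let $\sigma$ satisfy Hypothesis (H), and let $(g,h)$ be an admissible datum with $g'(x_0)\in(s_1^*,s_2^*)$ for some $x_0\in\Omega$. Then, for some $T>0$, problem \eqref{ib-P} has infinitely many weak solutions.
\end{thm}

The proof in \cite{KK} first solves the problem for a monotone modification of $\sigma$. Following an approach of Zhang \cite{Zh}, it then treats \eqref{main-P} as an inclusion for the gradient of a planar map under a linear constraint. That inclusion is solved by means of a rank-one approximation theorem for constrained gradients, a density theorem proved by covering with small squares, and Baire's category theorem. Kim \cite{Ki} has since developed a general theory of such constraints, and Kim and Koh \cite{KK2} have obtained further information on the proportions of the phases, which we do not pursue.

We keep the modified problem of \cite{KK}, together with the region between the two branches of $\sigma$ used there, and replace the rest by one iteration for a scalar potential. All its oscillations have the same direction and the same profile, and each is added on the whole mixing region at once. The devices involved have well-known sources. Oscillations whose amplitude follows the remaining defect go back to Nash \cite{Na}. Plane waves cut off at the level of a second order potential, and the use of the gain in $L^2$-norm to show that the defect vanishes, appear in De Lellis and Sz\'ekelyhidi \cite{DS}; see also M\"uller and \v Sver\'ak \cite{MS} for strong convergence through rapidly growing frequencies. The closest model for our iteration is the scalar example $|u|=1$ in Sz\'ekelyhidi's lectures \cite{Sz}. Our observation is that problem \eqref{ib-P} needs little more than that example.

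Section \ref{sec:state} contains the detailed form of the result, Theorem \ref{thm:main}. In section \ref{sec:exist} it is deduced from an oscillation result, Theorem \ref{thm:osc}, which is proved in section \ref{sec:osc}. Section \ref{sec:corner} solves the monotone problem for data that are rougher, or less compatible at the corners, than those of \cite{DH}. It can be skipped for the usual data, and with it the proof of Theorem \ref{thm:main-pre} is self-contained.

As for notation, we follow \cite{KK} in letting subscripts prescribe boundary values. Thus $W^{1,\infty}_{u^*}(\Omega_T)$ consists of the Lipschitz functions equal to $u^*$ on $\partial\Omega_T$, the space $W_0^{m,2}(\Omega)$ $(m\ge1)$ consists of the functions in $W^{m,2}(\Omega)$ vanishing at $x=0,1$, and $W_0^{0,2}(\Omega)=L^2(\Omega)$.

\section{Precise statement of main theorem}\label{sec:state}

We treat \textbf{Cases I} and \textbf{II} together under the following assumption, which is implied by each of Hypotheses (NC) and (HE) of \cite{KK}.

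\textbf{Hypothesis (H):} There are numbers $s_1<s_2$ in $I$ such that:
\begin{itemize}
\item[(a)] $\sigma$ is $C^3$ with $\sigma'>0$ on $I\setminus[s_1,s_2]$, continuous on $I\setminus(s_1,s_2)$, and bounded and measurable on $(s_1,s_2)$.
\item[(b)] $\sigma(s_1)>\sigma(s_2)$.
\item[(c)] $\sigma(s)\to-\infty$ as $s\to\inf I$, and $\sigma(s)\to\infty$ as $s\to\infty$.
\end{itemize}

The two increasing branches of $\sigma$ have $C^3$ inverses
\[
s_-:(-\infty,\sigma(s_1))\to(\inf I,s_1),\qquad s_+:(\sigma(s_2),\infty)\to(s_2,\infty).
\]
Put $s_1^*=s_-(\sigma(s_2))$ and $s_2^*=s_+(\sigma(s_1))$. Given $\sigma(s_2)<r_1<r_2<\sigma(s_1)$, write
\[
J_1=(\inf I,s_-(r_1)),\qquad J_2=(s_-(r_1),s_+(r_2)),\qquad J_3=(s_+(r_2),\infty).
\]
The intervals $J_2$ exhaust $(s_1^*,s_2^*)$ as $r_1\downarrow\sigma(s_2)$ and $r_2\uparrow\sigma(s_1)$. So Theorem \ref{thm:main-pre} follows from the next result, which corresponds to \cite[Theorems 2.1 and 2.4]{KK}.

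\begin{thm}\label{thm:main}
Assume (H), let $\sigma(s_2)<r_1<r_2<\sigma(s_1)$, and let $(g,h)$ be an admissible datum with $g'(x_0)\in J_2$ for some $x_0\in\Omega$. Then there are $T>0$, a function $u^*\in W^{2,\infty}(\Omega_T)$ with $u^*_x\in I$ on $\bar\Omega_T$, and disjoint open sets $\Omega_T^1,\Omega_T^2,\Omega_T^3\subset\Omega_T$ with $\Omega_T^2\ne\emptyset$, $\partial\Omega_T^1\cap\partial\Omega_T^3=\emptyset$ and
\begin{equation}\label{sep}
\{(x,0)\in\Omega_0\,|\,g'(x)\in J_i\}\subset\partial\Omega_T^i\cap\Omega_0\subset\{(x,0)\in\Omega_0\,|\,g'(x)\in\bar J_i\}
\end{equation}
for $i=1,2,3$, such that the following holds. For each $\epsilon>0$, there are $T_\epsilon\in(0,T)$ and infinitely many weak solutions $u\in W^{1,\infty}_{u^*}(\Omega_T)$ to \eqref{ib-P} satisfying:
\begin{itemize}
\item[(a)] $\|u_t-h\|_{L^\infty(\Omega_{T_\epsilon})}<\epsilon$.
\item[(b)] $u=u^*$ on $\overline{\Omega_T^1\cup\Omega_T^3}$, $u_t(x,0)=h(x)$ for all $x\in\Omega$, and $u_x\in J_i$ throughout $\Omega_T^i$ for $i=1,3$.
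\item[(c)] $u_x\in[s_-(r_1),s_-(r_2)]\cup[s_+(r_1),s_+(r_2)]$ a.e.\ in $\Omega_T^2$.
\item[(d)] $u_x\in\{s_-(r_1),s_+(r_2)\}$ a.e.\ in $\Omega_T\setminus(\cup_{i=1}^3\Omega_T^i)$.
\item[(e)] $u_t$ is continuous on $\bar\Omega_T$, and $\sigma(u_x)$ agrees a.e.\ with a continuous function on $\bar\Omega_T$.
\end{itemize}
If in addition
\begin{equation}\label{compat}
(g,h)\in W_0^{3,2}(\Omega)\times W_0^{2,2}(\Omega)\quad\mbox{and}\quad g''(0)=g''(1)=0,
\end{equation}
then $u^*$ can be chosen so that
\begin{equation}\label{reg}
u^*\in\cap_{k=0}^3C^k([0,T];W_0^{3-k,2}(\Omega)).
\end{equation}
\end{thm}

Property (e) is not asserted in \cite{KK}, and the initial velocity in (b) is obtained there only on $\partial\Omega_T^1\cup\partial\Omega_T^3$. In two other places the wording of \cite{KK} has to be adjusted.

First, the left inclusion in \eqref{sep} is written there as an equality. It would equate a relatively open and a relatively closed subset of the segment $\Omega_0$, which is impossible unless both are empty or all of $\Omega_0$. Our sets $\Omega_T^i$ are defined just as in \cite{KK}, and \eqref{sep} says that equality holds apart from the points where $g'$ is an end-point of $J_2$.

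Second, the condition $g''(0)=g''(1)=0$ is not displayed in \cite{KK}. It is automatic if $g$ is taken in the $W^{3,2}$-closure of $C_c^\infty(\Omega)$. Otherwise it cannot be omitted for \eqref{reg}, which implies $u^*\in C^2(\bar\Omega_T)$: if, say, $g'(0)\in J_1$, then (b) and \eqref{sep} force $0=u^*_{tt}(0,0)=\sigma'(g'(0))g''(0)$. All the other conclusions hold without it.

The corollaries in \cite{KK} follow as well.

\begin{coro}\label{coro}
Assume (H), and let $(g,h)$ be an admissible datum.
\begin{itemize}
\item[(i)] Problem \eqref{ib-P} has a weak solution for some $T>0$.
\item[(ii)] If $\max g'\in(s_1^*,s_1)$ or $\min g'\in(s_2,s_2^*)$, then for some $T>T'>0$ there are infinitely many weak solutions that coincide in $\Omega_{T'}$ with one function $u^*\in W^{2,\infty}(\Omega_{T'})$ and behave as in Theorem \ref{thm:main} from time $T'$ on. Under \eqref{compat}, $u^*$ satisfies \eqref{reg} on $[0,T']$.
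\end{itemize}
\end{coro}

\section{Proof of main theorem}\label{sec:exist}

\subsection{An approach by a scalar potential}
Equation \eqref{main-P} consists of the linear law $u_{tt}=q_x$ and the pointwise relation $q=\sigma(u_x)$. For any function $\psi$, the linear law is preserved by the substitution
\[
(u,q)\mapsto(u+\psi_x,\ q+\psi_{tt}),
\]
which moves the strain-stress pair $(u_x,q)$ by $(\psi_{xx},\psi_{tt})$. If $\psi$ oscillates rapidly in $x$, this motion is almost horizontal. We use it to push the pair from the bounded open set
\[
U=\{(s,r)\in\R^2\,|\,r_1<r<r_2,\ s_-(r)<s<s_+(r)\}
\]
to its two lateral sides
\[
K=\{(s_\pm(r),r)\,|\,r_1\le r\le r_2\},
\]
which lie on the graph of $\sigma$. The precise statement, proved in section \ref{sec:osc}, is this.

\begin{thm}\label{thm:osc}
Let $D\subset\R^2$ be a nonempty bounded open set, let $(p_0,q_0):D\to U$ be continuous, and let $\delta>0$. Then there is $\psi\in W^{2,\infty}(\R^2)$ such that:
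\begin{itemize}
\item[(i)] $\psi,\psi_x,\psi_t,\psi_{xt},\psi_{tt}$ are continuous, are at most $\delta$ in absolute value, and vanish outside $D$; also $\psi_{xx}=0$ a.e.\ outside $D$.
\item[(ii)] $(p_0+\psi_{xx},\,q_0+\psi_{tt})\in K$ a.e.\ in $D$.
\end{itemize}
\end{thm}

The starting pair is supplied by the classical local theory for monotone stresses.

\begin{lem}\label{lem:local}
Let $\sigma^*\in C^3(I)$ have positive derivative, and let $(g,h)$ be an admissible datum. Then there are $T>0$ and $u^*\in W^{2,\infty}(\Omega_T)\subset C^1(\bar\Omega_T)$, with $u^*_x\in I$ on $\bar\Omega_T$, such that $u^*_{tt}=\sigma^*(u^*_x)_x$ a.e.\ and the initial and boundary conditions in \eqref{ib-P} hold pointwise. Under \eqref{compat}, one can also require \eqref{reg}.
\end{lem}

Under \eqref{compat}, this is the result of Dafermos and Hrusa \cite[Theorems 5.1 and 5.2]{DH} that is also used in \cite{KK}. (No uniform lower bound on $(\sigma^*)'$ is needed, since for a short time only the values of $\sigma^*$ near $g'(\bar\Omega)$ matter.) For general admissible data, see section \ref{sec:corner}.

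\subsection{Proof of Theorem \ref{thm:main}}
There are four short steps.

\textbf{(Monotone problem):}
Take a nondecreasing $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,r_1]$, $0<\theta<1$ on $(r_1,r_2)$ and $\theta=1$ on $[r_2,\infty)$. Set
\[
S=(1-\theta)s_-+\theta s_+,
\]
where a term with zero coefficient is omitted. Then $S$ is a $C^3$ map of $\R$ onto $I$ with $S'=(1-\theta)s_-'+\theta s_+'+\theta'(s_+-s_-)>0$. Its inverse $\sigma^*\in C^3(I)$ has positive derivative, and
\begin{equation}\label{modi}
\sigma^*(s)=\sigma(s)\quad\forall s\in I\setminus J_2,\qquad (s,\sigma^*(s))\in U\quad\forall s\in J_2.
\end{equation}
Let $T$ and $u^*$ be given by Lemma \ref{lem:local}, and define
\[
\Omega_T^i=\{(x,t)\in\Omega_T\,|\,u_x^*(x,t)\in J_i\}\quad(i=1,2,3).
\]
Since $u_x^*$ is continuous on $\bar\Omega_T$ and equals $g'$ at $t=0$, these sets have the stated properties. Given $\epsilon>0$, fix $T_\epsilon\in(0,T)$ with $|u_t^*-h|\le\epsilon/2$ in $\Omega_{T_\epsilon}$.

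\textbf{(Weak solution):}
Let $0<\delta<\epsilon/2$. By \eqref{modi}, Theorem \ref{thm:osc} applies with $D=\Omega_T^2$ and $(p_0,q_0)=(u_x^*,\sigma^*(u_x^*))$. Define
\[
u=u^*+\psi_x,\qquad q=\sigma^*(u^*_x)+\psi_{tt}\quad\mbox{on $\bar\Omega_T$}.
\]
Then $u$ is Lipschitz, $u_t$ and $q$ are continuous, and
\begin{equation}\label{outside}
u=u^*,\quad u_t=u_t^*\quad\mbox{on $\bar\Omega_T\setminus\Omega_T^2$};
\end{equation}
in particular, $u$ has the required initial and boundary values. Almost everywhere in $\Omega_T^2$ we have $(u_x,q)\in K$. Almost everywhere in $\Omega_T\setminus\Omega_T^2$ we have $u_x=u_x^*\in I\setminus J_2$ and $q=\sigma^*(u_x^*)$. Hence $u_x\in I$ and $q=\sigma(u_x)$ a.e.\ in $\Omega_T$. Since $\psi_t$ is $C^1$ and vanishes on $\partial\Omega_T$, every test function $\zeta$ satisfies
\[
\int_{\Omega_T}\psi_{xt}\zeta_t\,dxdt=-\int_{\Omega_T}\psi_t\zeta_{xt}\,dxdt=\int_{\Omega_T}\psi_{tt}\zeta_x\,dxdt.
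\]
Thus \eqref{def:sol} for $u$ and $\sigma$ reduces to the same identity for $u^*$ and $\sigma^*$, which holds by Lemma \ref{lem:local}.

\textbf{(Properties (a)--(e)):}
Property (a) follows from $|u_t-u_t^*|\le\delta<\epsilon/2$. Property (b) follows from \eqref{outside}, since the open set $\Omega_T^2$ misses both $\overline{\Omega_T^1\cup\Omega_T^3}$ and $\Omega_0$. The inclusion $(u_x,q)\in K$ gives (c). Outside the three sets, $u_x^*$ is an end-point of $J_2$ and $u_x=u_x^*$ a.e.; this is (d). Property (e) was seen above.

\textbf{(Infinitely many solutions):}
If $u\equiv u^*$, then $\psi_x\equiv0$, and so $\psi\equiv0$ as its support is bounded. This contradicts Theorem \ref{thm:osc}(ii), because $U\cap K=\emptyset$. Therefore
\[
0<\|u-u^*\|_{L^\infty(\Omega_T)}\le\delta,
\]
and letting $\delta\to0$ produces infinitely many different solutions. \qed

\subsection{Proof of Corollary \ref{coro}}
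For (i), run the proof above with any $r_1,r_2$. The point $x_0$ served only to make $\Omega_T^2$ nonempty, and if this set is empty, then $u^*$ is itself a solution by \eqref{modi}.

For (ii), suppose $\max g'\in(s_1^*,s_1)$; the other case is symmetric. Choose $r_1,r_2$ with $s_-(r_1)>\max g'$, and let $u^*$ be as above. For small $T'>0$, we have $u_x^*\in J_1$ on $\bar\Omega_{T'}$ and $\max u_x^*(\cdot,T')>s_1^*$. So $u^*$ solves \eqref{ib-P} up to time $T'$, and Theorem \ref{thm:main}, with a new choice of $r_1,r_2$, applies to the datum $(u^*,u_t^*)(\cdot,T')$. (Under \eqref{reg} this datum satisfies \eqref{compat}, as $u^*_{tt}=0$ at $x=0,1$.) Continuing $u^*$ by the resulting solutions gives weak solutions, since displacement and velocity match at $t=T'$. \qed

\section{Proof of oscillation result}\label{sec:osc}

We now prove Theorem \ref{thm:osc}. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of $L^2(D)$, and let $[\varphi]$ be the largest of the sup-norms of $\varphi,\varphi_x,\varphi_t,\varphi_{xt},\varphi_{tt}$. The function
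\[
d(s,r)=\min\{s-s_-(r),\ s_+(r)-s\}
\]
is continuous on the compact set $\bar U$ and positive on $U$, and its zero set in $\bar U$ is $K$.

\textbf{(Step 1):} We choose $\varphi_1,\varphi_2,\ldots\in C_c^\infty(D)$ successively so that, with
\[
e_n=(\varphi_n)_{xx},\qquad p_n=p_{n-1}+e_n,\qquad q_n=q_{n-1}+(\varphi_n)_{tt},
\]
we have
\begin{gather}
(p_n,q_n)\in U\ \mbox{ in $D$},\qquad [\varphi_n]\le2^{-n}\delta,\label{step-a}\\
\sum_{j<n}|\langle e_j,e_n\rangle|\le2^{-n},\qquad \|d(p_{n-1},q_{n-1})\|\le4\|e_n\|.\label{step-b}
\end{gather}
Suppose $(p_{n-1},q_{n-1})$ has been constructed. The function $f=d(p_{n-1},q_{n-1})$ is continuous, positive and bounded in $D$. Cutting off and mollifying $\frac34f$, we find $a\in C_c^\infty(D)$ with $0\le a<f$ in $D$ and $\|a\|\ge\frac12\|f\|$. Take
\[
\varphi_n(x,t)=-k^{-2}a(x,t)\cos kx.
\]
As $k\to\infty$, we have, uniformly in $D$,
\[
[\varphi_n]=O(1/k),\qquad e_n=a\cos kx+O(1/k).
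\]
Off $\supp a$, the pair $(p_n,q_n)$ equals $(p_{n-1},q_{n-1})$. On $\supp a$, it lies within $O(1/k)$ of the set
\[
\{(p_{n-1}(z)+\lambda a(z),\,q_{n-1}(z))\,|\,z\in\supp a,\ |\lambda|\le1\},
\]
which is compact, independent of $k$, and contained in $U$ because $a<f$. So \eqref{step-a} holds for large $k$. By the Riemann--Lebesgue lemma,
\[
\langle e_j,e_n\rangle\to0\quad(j<n),\qquad \|e_n\|^2\to\tfrac12\|a\|^2>\tfrac1{16}\|f\|^2;
\]
so \eqref{step-b} also holds for large $k$. We fix such a $k$.

\textbf{(Step 2):} Expanding the square and using \eqref{step-b}, we get
\begin{equation}\label{orth}
\Big|\,\|p_N-p_{M-1}\|^2-\sum_{n=M}^N\|e_n\|^2\Big|\le2\sum_{n\ge M}2^{-n}=2^{2-M}\quad(1\le M\le N).
\end{equation}
The functions $p_n$ are uniformly bounded, as $U$ is bounded. So \eqref{orth} with $M=1$ gives $\sum\|e_n\|^2<\infty$, and then \eqref{orth} shows that $(p_n)$ is a Cauchy sequence in $L^2(D)$.

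Extend each $\varphi_n$ by zero, and put $\psi=\sum\varphi_n$. This series converges in the norm $[\,\cdot\,]$, with $[\psi]\le\delta$. The series $\sum e_n$ converges in $L^2$ and has uniformly bounded partial sums, so its sum is bounded and equals $\psi_{xx}$. This proves $\psi\in W^{2,\infty}(\R^2)$ and (i). Along a subsequence, $(p_n,q_n)$ converges a.e.\ in $D$ to $(p,q)=(p_0+\psi_{xx},q_0+\psi_{tt})$, which therefore lies in $\bar U$ a.e. By dominated convergence along that subsequence and \eqref{step-b},
\[
\|d(p,q)\|=\lim\|d(p_n,q_n)\|\le4\lim\|e_{n+1}\|=0.
\]
Hence $(p,q)\in K$ a.e.\ in $D$, which is (ii). \qed

\section{Monotone problem for general admissible data}\label{sec:corner}

For completeness, we prove the first assertion of Lemma \ref{lem:local} by the standard method of Riemann invariants and characteristics.

Extend $g,h$ to odd $2$-periodic functions; then $h$ is odd, $g'$ is even, and both are Lipschitz on $\R$. Let $F$ be a primitive of $c=\sqrt{(\sigma^*)'}$. Fix a compact interval $I_0\subset I$ with $g'(\bar\Omega)$ in its interior, and a bounded Lipschitz function $\Lambda$ on $\R$ with $\Lambda\circ F=c$ on $I_0$. Writing $z^e$ and $z^o$ for the even and odd parts of $z$ in $x$, we first solve
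\begin{equation}\label{transport}
z_t=\Lambda(z^e)z_x,\qquad z(\cdot,0)=z_0:=h+F(g').
\end{equation}

Let $L>0$ be a Lipschitz constant for both $z_0$ and $\Lambda$, and take $T>0$ with $2L^2T\le\log2$. Let $X$ be the set of continuous functions on $\R\times[0,T]$ that are $2$-periodic and $2L$-Lipschitz in $x$; it is complete in the sup-norm. For $y\in X$, define $\Gamma y(x,t)=z_0(\xi(0))$, where
\[
\xi'(\tau)=-\Lambda\big(y^e(\xi(\tau),\tau)\big),\qquad\xi(t)=x.
\]
The right side of this equation is $2L^2$-Lipschitz in $\xi$. By Gronwall's inequality, $\xi(0)$ is $2$-Lipschitz in $x$ and $2LT$-Lipschitz in $y$. So $\Gamma$ maps $X$ into itself, with Lipschitz constant $2L^2T<1$. Its fixed point $z$ is constant along the corresponding curves $\xi$, which have bounded speed. Thus $z$ is Lipschitz in $t$ as well and satisfies \eqref{transport} a.e.

At $t=0$ we have $z^e=F(g')$ and $z^o=h$. After decreasing $T$, we can therefore write $z^e=F(p)$ with $p$ Lipschitz and $I_0$-valued. Put $v=z^o$. Since $\Lambda(z^e)=c(p)$ is even in $x$, the even and odd parts of \eqref{transport} give
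\[
p_t=v_x,\qquad v_t=c(p)^2p_x=\sigma^*(p)_x\quad\mbox{a.e.}
\]
The function $u^*(x,t)=g(x)+\int_0^tv(x,\tau)\,d\tau$ then has $u^*_t=v$ and $u^*_x=p$. It belongs to $W^{2,\infty}(\Omega_T)$, solves the equation and takes the initial values $(g,h)$. Being odd and $2$-periodic in $x$, it vanishes at $x=0,1$. \qed

\end{document}
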